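\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SKK}{\mathrm{SKK}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\epsilon}

\title[A cubic law for odd Euler characteristic]{A cubic law for odd Euler characteristic, and SKK groups of highly connected manifolds}
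\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In odd dimensions, the cut-and-paste group $\SKK^\xi$ differs from the bordism group exactly when the structure $\xi$ forces even Euler characteristic one dimension higher. Hoekzema showed that a $k$-orientable manifold of odd Euler characteristic has dimension divisible by $2^{k+1}$, and asked whether this is sharp. We study the question for the two natural conditions that force high orientability.

If the stable tangent bundle is divisible by $2^k$, the true answer is the cube of her bound: the least possible dimension is $2^{3k}$ up to a factor polynomial in $k$, and Quot schemes of curves are extremal. For $b$-connected manifolds her bound, attained for $b\le 7$ by the projective planes, is never attained for $b\ge 8$, with one possible exception in dimension $256$. We deduce new computations of $\SKK$ groups, and show that the $\SKK$ sequence for $\Pin^+$ splits in every odd dimension.
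\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cut a closed manifold along a hypersurface and reglue it by a different diffeomorphism. The $\SKK$ groups of Karras, Kreck, Neumann and Ossa \cite{KKNO} arise by declaring that the resulting change depends on the two gluing maps alone. Hoekzema, Stehouwer and Vesel\'a \cite{HSV25} computed many of these groups for manifolds with a tangential structure $\xi\colon B\to BO$, using the \emph{SKK sequence}
\begin{equation}\label{skk}
0\longrightarrow\langle S^{d-1}_b\rangle\longrightarrow \SKK^\xi_{d-1}\longrightarrow\Omega^\xi_{d-1}\longrightarrow 0 .
\end{equation}
For even $d$, the bounding sphere $S^{d-1}_b$ is zero if some closed $d$-dimensional $\xi$-manifold has odd Euler characteristic, and has order two otherwise. Two problems therefore govern the odd-dimensional groups.
\begin{leftbar}
\emph{In which dimensions does $\xi$ allow an odd Euler characteristic? In the other dimensions, is \eqref{skk} split?}
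\end{leftbar}

The basic obstruction is due to Hoekzema \cite{Hoe20}. A manifold is \emph{$k$-orientable} if $w_i=0$ for $0<i<2^k$, and if such a manifold has odd Euler characteristic, then $2^{k+1}$ divides its dimension. The four projective planes show that this is sharp for $k\le3$. For $k\ge 4$, and for $8$-connected manifolds, both existence and sharpness are raised as open questions in \cite{Hoe20,Hoe20b,HSV25}.

There are two natural ways to force a manifold to be highly orientable: make its tangent bundle highly divisible, or make it highly connected. We prove that in both cases there are obstructions beyond Hoekzema's. In the first case we determine their size.

\subsection{Results on the parity of the Euler characteristic}

Write $\nu$ for the $2$-adic valuation. Let $\Div_k$ be the tangential structure $2^k\colon BO\to BO$. A manifold admits it if its stable tangent bundle has the form $2^kV$, and is then $k$-orientable.

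\begin{thmx}[The cubic law]\label{A}
There is a constant $C$ such that the following hold for all $k\ge2$.
\begin{enumerate}
\item A closed $d$-dimensional $\Div_k$-manifold of odd Euler characteristic satisfies
\[\nu(d)\ge 3k-C\log_2k .\]
\item In every real dimension divisible by $2^{3k+1}$ there is a smooth complex projective variety which is a $\Div_k$-manifold and has Euler characteristic $1$.
\end{enumerate}
\end{thmx}

Part (i) follows from a divisibility theorem for the signature (Theorem \ref{cubic}). The varieties in (ii) are explicit. For example, the Quot scheme of length $64$ quotients of $\cO^8$ on a curve of genus $5$ is $4$-orientable and has Euler characteristic $1$.

Let $\phi(b)$ count the integers in $[1,b]$ congruent to $0,1,2$ or $4$ modulo $8$. A manifold with a $(BO)_{>b}$-structure, such as a $b$-connected manifold, is $\phi(b)$-orientable. So Hoekzema's bound for it is $2^{\phi(b)+1}$, which is roughly $2^{b/2}$.

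\begin{thmx}\label{B}
Let $b\ge8$, and let $M$ be a closed $d$-dimensional $(BO)_{>b}$-manifold of odd Euler characteristic.
\begin{enumerate}
\item If $b\ge20$, then $2^{\phi(b)+2}$ divides $d$.
\item We have $d\ne2^{\phi(b)+1}$, except possibly when $12\le b\le15$ and $d=256$. In particular, every closed $8$-connected $32$-manifold has even Euler characteristic.
\end{enumerate}
Conversely, there is a power of two $d_b\le16b^3\,2^{3b/2}$ such that closed $b$-connected manifolds of odd Euler characteristic exist in all dimensions divisible by $d_b$.
\end{thmx}

\subsection{Splitting results for odd-dimensional SKK groups}

\begin{thmx}\label{C}
For even $d$, the groups $\SKK^\xi_{d-1}$ are as in Table \ref{tab}.
\end{thmx}

\begin{table}[h]\centering\small
\begin{tabular}{|l|l|l|l|}\hline
$\xi$ & $\SKK^\xi_{d-1}\cong\Omega^\xi_{d-1}$ & kernel $\Z/2$ & split\\\hline
$\Div_k$, $k\ge2$ & $2^{3k+1}\mid d$ & $\nu(d)<3k-C\log_2k$ & not decided\\
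$B\mathrm{Or}_k$, $k\ge 2$ & $2^{3k-2}\mid d$ & & \\
$(BO)_{>b}$, $b\ge20$ & $d_b\mid d$ & $\nu(d)=\phi(b)+1$ & yes\\
$(BO)_{>b}$, $8\le b\le11$ or $16\le b\le19$ & $d_b\mid d$ & $d=2^{\phi(b)+1}$ & yes\\
$\Pin^+$ & & $d\equiv2\pmod 8$ & yes\\\hline
\end{tabular}
\medskip
\caption{The last column refers to the dimensions in the third.}\label{tab}
\end{table}

In the last row the kernel was determined in \cite{HSV26}, where the splitting is posed as a question.

Some cases remain open. We do not decide whether $k$-orientability alone allows an odd Euler characteristic in dimension $2^{k+1}$ for all $k$. For $b$-connected manifolds we locate the least dimension only between $2^{b/2}$ and $2^{3b/2}$, up to polynomial factors.

\subsection{Methods and earlier work}
The lower bound in Theorem \ref{A} rests on integrality of characteristic numbers, in the tradition of Adams and Atiyah \cite{AA}. Two of its three factors $2^k$ come from differentiating a $2^k$-th power. The third comes from a reciprocity law between the two ends of the sequence of numbers $\langle s_js_{D-j},[M]\rangle$, where $s_j$ are the Newton classes.

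The obstructions in Theorem \ref{B} come from a vanishing theorem for Stiefel--Whitney classes near the top degree, in the spirit of Massey's theorem on $w_{d-1}$ \cite{Mas}. A telescoping argument of a similar kind appears for closed $\Pin^+$-manifolds in \cite{HSV26}. The passage from divisible to highly connected manifolds uses the Adams conjecture, with an estimate modelled on the Atiyah--Todd numbers \cite{AT}.

\section{Tangential structures and characteristic classes}

Manifolds are smooth, compact and of positive dimension. Recall that $\chi(M)\equiv\langle w_d,[M]\rangle$ modulo $2$, and that for oriented $M$ the Euler characteristic has the parity of the signature $\sigma(M)$.

\subsection{Connective covers}
Cohomology in this subsection has coefficients $\Z/2$. Fix $b\ge1$, let $q$ be the least integer above $b$ with $\pi_qBO\ne0$, and put $n=2^{\phi(b)}$. Let $\iota\in H^q((BO)_{>b})$ be the fundamental class.

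\begin{theorem}[Stong \cite{Sto}]
On $(BO)_{>b}$ we have $w_i=0$ for $0<i<n$. The map $H^*(K(\pi_qBO,q))\to H^*((BO)_{>b})$ is onto in degrees below $2n$.
\end{theorem}

\begin{corollary}\label{stong}
The class $w_n$ is a Steenrod operation applied to $\iota$. For $0\le j<n$ we have $w_{n+j}=\Sq^jw_n$, and this vanishes unless $n-j$ is a power of two.
\end{corollary}

\begin{proof}
The class $w_n$ is primitive and lies in a quotient of the primitively generated Hopf algebra $H^*(K(\pi_qBO,q))$. So it is the image of a primitive \cite{MM}, that is, of an operation on the fundamental class.

For $i<n$, Wu's formula reduces to $\Sq^iw_c=\binom{c-1}{i}w_{c+i}$. The case $c=n$ gives the second claim. If $n-j$ is not a power of two, there is $t$ with $2^{t+1}<n$ such that the binary digits $t$ and $t+1$ of $j$ are $1$ and $0$. For $c=n-2^t$ and $i=j+2^t$ the binomial coefficient is odd, while $w_c=0$.
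\end{proof}

\subsection{Integrality}

Applying $t\,d/dt$ to $\Gamma^m$ proves the following.

\begin{lemma}\label{euler}
Let $\Gamma$ be a power series in $t$ over a torsion-free $\Z_{(2)}$-algebra. For $j>0$, the coefficient of $t^j$ in $\Gamma^m$ is divisible by $2^{\nu(m)-\nu(j)}$.
\end{lemma}

We use the Riemann--Roch theorem for complex cobordism in the following form.

\begin{proposition}\label{RR}
Let $M^{2D}$ be closed and stably complex, with $TM=nW$ stably, and let $y_a$ be the Chern roots of $W$. Let $g$ be the exponential of a formal group law over a torsion-free $\Z_{(2)}$-algebra, with genus $\varphi$. For a homogeneous symmetric polynomial $Z$ of degree $D-i$ over $\Z_{(2)}$,
\[\int_M Z\big(g(y_1),g(y_2),\dots\big)\prod_a\Big(\frac{y_a}{g(y_a)}\Big)^n\in\varphi\big(MU_{2i}\otimes\Z_{(2)}\big).\]
\end{proposition}

Indeed, the integral is $\varphi$ of the pushforward of the corresponding polynomial in Conner--Floyd classes. We need two exponentials.

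The first is $\zeta(y)=(1-\exp(-2y))/2\in\Z_{(2)}[[y]]$. Its genus is $2^i$ times the Todd genus on $MU_{2i}$.

The second, $\gamma$, belongs to the $2$-typical law with Hazewinkel generators $v_1=2\eps_1$, $v_2=2\eps_2$ and $v_i=0$ for $i>2$ \cite{Haz}. Its genus takes values in $\Z_{(2)}[2\eps_1,2\eps_2]$. The recursion $2\ell_i=\sum_{j<i}\ell_jv_{i-j}^{2^j}$ shows that the logarithm $\sum\ell_iy^{2^i}$ has coefficients in $\Z_{(2)}[\eps_1,\eps_2]$, and that
\begin{equation}\label{gamma}
\gamma^{-1}(y)\equiv y+\eps_1y^2+\eps_2y^4\pmod2 .
\end{equation}

\section{Manifolds with odd Euler characteristic}

\subsection{Quot schemes}
Let $\Sigma$ be a smooth complex projective curve of genus $g$, and let $X$ be the Quot scheme of length $\ell$ quotients of $\cO_\Sigma^m$. It is a smooth projective variety of dimension $m\ell$. Its Poincar\'e polynomial is known \cite{Bif,BFP}, and evaluating it at $-1$ gives
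\begin{equation}\label{chiquot}
\chi(X)=(-1)^\ell\binom{m(2g-2)}{\ell}.
\end{equation}
Let $\cS\subset\cO^m$ be the universal subbundle on $\Sigma\times X$, let $\cS_p$ be its restriction to $\{p\}\times X$, and let $\pi$ be the projection to $X$.

\begin{proposition}\label{quot}
In $KO(X)$ we have $TX=m\,(\pi_!\cS^\vee)_\R+(2g-2)\,\mathfrak u(\cS_p)$, where $\mathfrak u$ denotes skew-hermitian endomorphisms.
\end{proposition}

\begin{proof}
The tangent bundle is $\pi_*\mathcal Hom(\cS,\cO^m/\cS)$, and the higher direct images vanish. Algebraic and topological pushforward agree \cite{BFM}, so
\[TX=m\,\pi_!\cS^\vee-\pi_!\End\cS\quad\text{in }K(X).\]
Let $K^{1/2}$ be a theta characteristic. Its class in $K(\Sigma)$ is $1+(g-1)[\cO_p]$, hence
\[\pi_!(\End\cS\otimes K^{1/2})=\pi_!\End\cS+(g-1)\End\cS_p .\]
The left side is the spin pushforward of $\mathfrak u(\cS)\otimes\C$, so it is the complexification of a class in $KO^{-2}(X)$. By Bott's exact sequence $KO^{-2}(X)\to K^{-2}(X)\cong K^0(X)\to KO^0(X)$, its realification vanishes. Since $(\End\cS_p)_\R=2\,\mathfrak u(\cS_p)$, the formula follows.
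\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
For $k\ge 1$, let $X_k$ be the Quot scheme with $m=2g-2=2^k$ and $\ell=4^k$. It has real dimension $2^{3k+1}$. By \eqref{chiquot} and Proposition \ref{quot}, $\chi(X_k)=1$ and $TX_k=2^kV$. Take powers of $X_k$.
\end{proof}

The bundle $V$ is orientable and $w(X_k)=w(V)^{2^k}$, so $X_k$ is even $(k+1)$-orientable.

\subsection{From divisibility to connectivity}

\begin{proposition}\label{adams}
Let $b\ge2$, $r=\lfloor b/2\rfloor$ and $a=r+1+\lfloor\log_2r\rfloor$. Let $X$ be a closed connected manifold of dimension at least $2b+2$ with $TX=(2^aW)_\R$ stably, for a complex bundle $W$. Then some closed $b$-connected manifold has the same Stiefel--Whitney numbers as $X$.
\end{proposition}

\begin{proof}
Let $h(z)$ be the Taylor polynomial of degree $r$ of
\[2^a\sum_{j=1}^r\frac{\log(1+z)^j}{j!\,(3^j-1)} .\]
The coefficient of $z^l$ in $\log(1+z)^j/j!$ lies in $\frac1{l!}\Z$, and $\nu(3^j-1)\le2+\nu(j)$. So $h\in\Z_{(2)}[z]$. Moreover $h((1+z)^3-1)-h(z)\equiv2^az$ modulo $z^{r+1}$.

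Substitute $z=L-1$ and sum over the formal line summands $L$ of $W$. Clearing denominators gives
\[u\,2^aW=(\psi^3-1)\eta+E\quad\text{in }\widetilde K(X).\]
Here $u$ is odd and $E$ has $\gamma$-filtration at least $r+1$, so $E$ is trivial on the $b$-skeleton. Multiplying by an odd integer, we may assume that $u\equiv1$ modulo the $2$-part of the order of $J(X)$.

By the Adams conjecture \cite{Qui}, $E_\R$ and $TX$ are then $2$-locally stably fibre homotopy equivalent. Hence they have the same Stiefel--Whitney classes, and an odd multiple of the top homology class of the Thom spectrum $X^{-E}$ is spherical. Transversality gives a map $f\colon M\to X$ of odd degree with $TM=f^*E_\R$ stably. So $M$ has the Stiefel--Whitney numbers of $X$ and a $(BO)_{>b}$-structure. Surgery below the middle dimension makes it $b$-connected.
\end{proof}

Apply this to $X_{a+1}$ with $W=V\otimes\C$, and take products. This proves the last assertion of Theorem \ref{B}, with $d_b=2^{3a+4}\le16b^3\,2^{3b/2}$.

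\section{The cubic law}

\begin{theorem}\label{cubic}
Let $k\ge2$ and $n=2^k$. Let $M^{2D}$ be closed and stably complex, with $TM=nW$ stably and $n\mid D$. Then
\[\nu(D)+\nu(\sigma(M))\ge3k-O(\log k),\]
with an absolute implied constant.
\end{theorem}

This implies Theorem \ref{A}(i). Indeed, $2^kV$ underlies $2^{k-1}(V\otimes\C)$. If the Euler characteristic is odd, then so is the signature, and $2^{k+1}\mid d$ by Hoekzema's theorem.

In the proof we may assume that $k$ is large. All implied constants are absolute.

\subsection{Reduction to two variables}
Write $\prod_a(1+uy_a)^n=\sum c_lu^l$. By Lemma \ref{euler}, $c_l$ is divisible by $2^{k-\nu(l)}$. For $g=\zeta$ or $g=\gamma$ put
\[A^g_l=c_l\big(g(y_1),g(y_2),\dots\big)\prod_a\Big(\frac{y_a}{g(y_a)}\Big)^n .\]
The part of $A_l^g$ in degree $l+j$ is the coefficient of $u^lt^j$ in the $n$-th power of $\prod_a(1+u\,g(ty_a)/t)\,ty_a/g(ty_a)$. Hence
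\begin{equation}\label{sparse}
A^g_l=c_l+\sum_{j>0}\big(\text{a multiple of $2^{k-\nu(j)}$ of degree $l+j$}\big).
\end{equation}

Since $y/\tanh y=(1-\zeta)\,y/\zeta$, the Hirzebruch class of $M$ is $L=\sum_l(-1)^lA_l^\zeta$. Let
\[\vartheta(y)=y\frac{d}{dy}\log\frac{y}{\tanh y}=1-\frac{2y}{\sinh2y}.\]

\begin{lemma}\label{theta}
We have $\vartheta=\sum_{t\ge1}\vartheta_t\zeta^t$ with $\nu(\vartheta_t)\ge t+1-\log_2(t+2)$.
\end{lemma}

\begin{proof}
Use $\sinh2y=2\zeta(1-\zeta)/(1-2\zeta)$ and $2y=\sum_{i\ge1}2^i\zeta^i/i$. This gives $\vartheta_t=b_t-b_{t+1}/2$, where $b_t=\sum_{i\le t}2^i/i$. As $\log(-1)=0$ in $\mathbb Q_2$, we also have $b_t=-\sum_{i>t}2^i/i$.
\end{proof}

For $0\le l<D$, put $D'=D-l$ and $\kappa=\min(k,\nu(l))$. Write $[\,\cdot\,]$ for the homogeneous part of degree $D'$. On homogeneous polynomials $h(y_1,y_2)$ of degree $D'$ define
\[\mu(h)=2^{\kappa-k}\int_Mc_l\sum_{a,b}h(y_a,y_b).\]
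This functional is $2$-integral and symmetric in the two variables. Finally, let
\[H=\sum_{1\le i\le3k,\ i<D'}\frac1i\big[\zeta(y_1)^{D'-i}\,\vartheta(y_2)\big].\]
All of $D'$, $\kappa$, $\mu$ and $H$ depend on $l$.

\begin{lemma}\label{reduce}
Modulo $2^{k-O(\log k)}$ we have $D\sigma(M)/n^2\equiv\sum_l(-1)^l\,2^{k-\kappa}\mu(H)$.
\end{lemma}

\begin{proof}
Applying the degree operator to $L=\prod(y_a/\tanh y_a)^n$ gives
\[\frac{D\sigma(M)}n=\int_ML\sum_b\vartheta(y_b)=\sum_{i\ge1}(-1)^{D-i}\int_MA^\zeta_{D-i}\sum_b\vartheta(y_b).\]
By Proposition \ref{RR}, $\int A^\zeta_{D-i}\sum_b\zeta(y_b)^t$ is divisible by $2^{i-t}$, and it vanishes for $t>i$. By Lemma \ref{theta}, the terms with $i>3k$ are therefore divisible by $n^2$.

For $i\le3k$, Newton's identity gives
\[(-1)^{D-i}A^\zeta_{D-i}=\frac n{D-i}\sum_{l<D-i}(-1)^{l+1}A_l^\zeta\sum_a\zeta(y_a)^{D-l-i}.\]
Substitute this and divide by $n$. Only the parts of $A^\zeta_l$ in degrees at most $l+3k$ contribute, and $\nu(D-i)=\nu(i)$. So, modulo $2^{k-O(\log k)}$, we may replace $A^\zeta_l$ by $c_l$ using \eqref{sparse}, and $1/(D-i)$ by $-1/i$.
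\end{proof}

It remains to show, for each $l$, that
\begin{equation}\label{goal}
\nu(\mu(H))\ge\kappa-O(\log k).
\end{equation}
This is trivial if $2^\kappa<k^5$, so assume the contrary. For the rest of the section, $\equiv$ means congruence modulo $2^{\kappa-O(\log k)}$ unless another modulus is given. In particular we may divide congruences by integers of size polynomial in $k$, which we do a bounded number of times.

Let $\rho$ be the power of two with $k+2\le\rho<2k+4$, and put $s=4\rho k$. Since $D'$ is a positive multiple of $2^\kappa$, we have $\rho\mid D'$ and $D'>3s$. Write
\[\mu_j=\mu(y_1^{D'-j}y_2^j),\qquad\text{so that }\mu_j=\mu_{D'-j}.\]
For $R=(r_1,r_2)$ put $|R|=r_1+r_2$, and define operators $P^R$ by
\[Z(\gamma(y_1),\gamma(y_2))=\sum_R\eps_1^{r_1}\eps_2^{r_2}\,P^RZ .\]

\begin{lemma}\label{relations}
\leavevmode
\begin{enumerate}
\item For $0\le i\le2s$, the number $\mu\big([\zeta(y_1)^{D'-1-i}\zeta(y_2)]\big)$ is congruent to a multiple of $2^i$.
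\item If $k\le|R|\le2\rho$, then $\mu(P^RZ)\equiv0$ for all homogeneous $Z\in\Z_{(2)}[y_1,y_2]$ of degree $D'-r_1-3r_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ have degree $D'-i$, where $i\le2s$. Apply Proposition \ref{RR} to the $2$-integral polynomial $2^{\kappa-k}c_l\sum_{a,b}Z(y_a,y_b)$. By \eqref{sparse}, $\mu([Z(g(y_1),g(y_2))])$ is congruent to an element of $\varphi(MU_{2i}\otimes\Z_{(2)})$. For $g=\zeta$ such an element is divisible by $2^i$. For $g=\gamma$ its coefficient of $\eps_1^{r_1}\eps_2^{r_2}$ is divisible by $2^{|R|}$.
\end{proof}

\subsection{The ends of the sequence $\mu_j$}

\begin{lemma}\label{ends}
There are $m_1,\dots,m_k\in\Z_{(2)}$ such that
\[\mu_j\equiv j\sum_{e=1}^km_e\,e^{j-1}\quad(1\le j\le2s),\qquad\mu(H)\equiv\Big(\sum_{t\ge1}\vartheta_t\Big)\sum_{e\text{ odd}}\frac{m_e}e .\]
Here $\sum\vartheta_t$ converges in $\Z_2$.
\end{lemma}

\begin{proof}
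By Lemma \ref{euler}, $(\zeta/y)^{D'}\equiv1$ up to order $2s+1$ in $y$. So for $i\le2s+1$ and $j\ge1$, the coefficient of $y^{D'-j}$ in $\zeta^{D'-i}$ is congruent to $\Res\,y^{j-1}\zeta^{-i}\,dy$. Put
\[\Omega(y)=\sum_{j=1}^{2s+1}\mu_j\frac{(-2y)^{j-1}}{j!}\in\Z_{(2)}[y].\]
As $\zeta=\sum_j(-2)^{j-1}y^j/j!$, the number in Lemma \ref{relations}(i) is congruent to $\Res\,\Omega\,\zeta^{-1-i}\,dy$. This residue is the coefficient of $\zeta^i\,d\zeta$ in $\Omega\,dy$.

With $x=\exp(-2y)$ we have $2\zeta=1-x$ and $d\zeta=x\,dy$. Hence, up to order $2s$ in $y$,
\[\Omega\equiv x\sum_{i<k}\omega_i(1-x)^i=\sum_{e=1}^km_ex^e\]
for some $\omega_i,m_e\in\Z_{(2)}$. The terms with $i\ge k$ were dropped because they are divisible by $2^k$. Compare coefficients of $y^{j-1}$ and use $\nu(2^{j-1}/j!)\le\log_2j$. This gives the first congruence.

The polynomial $H$ involves only monomials $y_1^{D'-j}y_2^j$ with $1\le j\le3k$. Inserting the first congruence, we obtain
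\[\mu(H)\equiv\sum_e\frac{m_e}e\sum_{i=1}^{3k}\frac1i\Res\,\zeta^{-i}\,d\vartheta(ey).\]
The $i$-th term of the inner sum is the coefficient of $\zeta^i$ in
\[\vartheta(ey)=\sum_t\vartheta_t\Big(\frac{1-(1-2\zeta)^e}2\Big)^t .\]
By Lemma \ref{theta} this coefficient has valuation at least $i+1-\log_2(i+2)$. We may therefore sum over all $i$, that is, evaluate $2$-adically at $\zeta=1$. The value is $\sum\vartheta_t$ for odd $e$ and $0$ for even $e$.
\end{proof}

\subsection{The middle of the sequence $\mu_j$}

Put $\Delta=y_1y_2(y_1-y_2)$.

\begin{lemma}\label{middle}
We have $\mu(h)\equiv0$ for every $h\in\Z_{(2)}[y_1,y_2]$ of degree $D'$ divisible by $\Delta^s$.
\end{lemma}

\begin{proof}
First work modulo $2$. Let $p(y)=\eps_1y^2+\eps_2y^4$, and write $\partial^{(a,b)}$ for Hasse derivatives. By \eqref{gamma} and Lagrange inversion,
\[Z(\gamma(y_1),\gamma(y_2))=\sum_{a,b}\partial^{(a,b)}\big(p(y_1)^a\,p(y_2)^b\,Z\big).\]
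Thus for $|R|=i$ we have $P^RZ=\sum_{a+b=i}\partial^{(a,b)}(T_{ab,R}\,Z)$. Here $T$ is the $i$-th symmetric power of the coefficient matrix of the linear forms $p(y_1),p(y_2)$ in $\eps_1,\eps_2$. That matrix has determinant $\Delta^2$, so $\Delta^{2i}T^{-1}$ has polynomial entries. It follows that for $a'+b'=i$ and any polynomial $Y$,
\begin{equation}\label{hasse}
\partial^{(a',b')}(\Delta^{2i}Y)=\sum_{|R|=i}P^RZ_R\quad\text{with all }Z_R\text{ divisible by }Y .
\end{equation}

Now let $h=\Delta^{4\rho(t+1)}y_1^ay_2^b$ have degree $D'$, so that $\rho\mid a+b$. Choose $0\le a',b'<\rho$ such that $\rho$ divides $a+a'+1$ and $b+b'+1$. Then $i=a'+b'$ equals $\rho-2$ or $2\rho-2$, so $k\le i\le2\rho$. By Lucas' theorem, and since $\rho$-th powers commute with $\partial^{(a',b')}$,
\[h=\partial^{(a',b')}\big(\Delta^{4\rho(t+1)}y_1^{a+a'}y_2^{b+b'}\big)\pmod2 .\]
By \eqref{hasse}, $h$ is modulo $2$ a sum of terms $P^RZ_R$ with $|R|=i$ and $Z_R$ divisible by $\Delta^{4\rho t}$.

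Lift the $Z_R$ to homogeneous multiples of $\Delta^{4\rho t}$ over $\Z_{(2)}$. The operators $P^R$ preserve such multiples, because $\Delta$ divides $\Delta(\gamma(y_1),\gamma(y_2))$. Hence $h=\sum P^RZ_R+2h'$ with $h'$ divisible by $\Delta^{4\rho t}$, and Lemma \ref{relations}(ii) gives $\mu(h)\equiv2\mu(h')$. The modulus here does not depend on $t$. Descending from $t=k-1$ to $t=0$ shows that $\mu$ is congruent to a multiple of $2^k$ on multiples of $\Delta^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
By Lemma \ref{middle},
\[\sum_{i=0}^s(-1)^i\binom si\mu_{j+i}\equiv0\qquad(s\le j\le D'-2s).\]
The sequence $\tilde\mu_j=j\sum_{e\text{ odd}}m_ee^{j-1}$ satisfies the same recurrence, because $2^k$ divides $(1-e)^{s-1}$. By Lemma \ref{ends}, $\mu_j\equiv\tilde\mu_j$ for $s\le j\le2s$, since the even $e$ contribute multiples of $2^k$. Hence $\mu_j\equiv\tilde\mu_j$ for all $s\le j\le D'-s$.

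Now use the symmetry $\mu_j=\mu_{D'-j}$. As $2^\kappa\mid D'$, we have $\tilde\mu_{D'-j}\equiv\tilde\mu_{-j}$. So for $s\le j\le2s$,
\[j\,G(j)\equiv0,\qquad\text{where }G(j)=\sum_{e\text{ odd}}m_e\big(e^{j-1}+e^{-j-1}\big).\]
Thus $G(j)\equiv0$ in this range. The $k$-th finite difference of $G$ is divisible by $2^k$ at every integer, so we can propagate backwards to
\[G(0)=2\sum_{e\text{ odd}}\frac{m_e}e\equiv0 .\]
By Lemma \ref{ends} this proves \eqref{goal}, and Lemma \ref{reduce} finishes the proof.
\end{proof}

\section{Highly connected manifolds with even Euler characteristic}

Cohomology now has coefficients $\Z/2$. To treat the splitting problem at the same time, we allow a small twist.

\begin{definition}
A \emph{twisted $\xi$-manifold} is a closed manifold $N$ with a stable isomorphism $TN\cong E\oplus\lambda$. Here $E$ has a $\xi$-structure, and $\lambda$ is a line bundle whose class $a=w_1(\lambda)$ satisfies $a^2=0$.
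\end{definition}

Closed $\xi$-manifolds are the case where $\lambda$ is trivial. Let $d=\dim N$, and put
\[F(z)=\langle w(E)\,z,[N]\rangle\qquad(z\in H^*(N)).\]
Then $\chi(N)\equiv F(1)+F(a)$ modulo $2$.

\subsection{A symmetry of the Euler characteristic}
Let $P_t^i$ be the Milnor basis element dual to the $i$-th power of the $t$-th generator of the dual Steenrod algebra \cite{Mil}. On a class $z$ of degree $q$ we have $P_t^qz=z^{2^t}$, and $P_t^iz=0$ for $i>q$. So
\[\theta_t(z)=\sum_{i=0}^q(1+\eps)^{q-i}\eps^i\,P_t^iz\]
is a polynomial in $\eps$ of degree at most $q$, with value $z^{2^t}$ at $\eps=1$. The operation $\theta_t$ is multiplicative, and $\theta_t(y)=y+\eps(y+y^{2^t})$ for $y$ of degree one.

Put $u=\eps/(1+\eps)$ and, taking the product over the Stiefel--Whitney roots $y$ of $E$,
\[\Theta_t=\prod\frac{1+\eps(y+y^2+\dots+y^{2^t-1})}{1+u\,y^{2^t-1}} .\]
For $j>0$, the coefficient of $\eps^j$ in $\Theta_t$ is a sum of characteristic classes of degrees between $1$ and $j(2^t-1)$.

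\begin{lemma}\label{wu}
For all $z$ and all $t\ge1$,
\[(1+\eps)^dF(z)=F\big(\theta_t(z)\,\Theta_t\,(1+u\,a^{2^t-1})\big).\]
\end{lemma}

\begin{proof}
The top class of the Thom spectrum of the normal bundle is spherical. This gives Wu's relation
\[(1+\eps)^d\langle z,[N]\rangle=\Big\langle\theta_t(z)\prod\big(1+u\,y^{2^t-1}\big)^{-1},[N]\Big\rangle,\]
with the product over the roots of $TN$. Apply it to $w(E)z$, and use $\theta_t(1+y)=(1+y)\big(1+\eps(y+\dots+y^{2^t-1})\big)$.
\end{proof}

\begin{proposition}\label{massey}
Suppose $w_i(E)=0$ for $0<i<2^k$. Let $s\ge2$ with $2^s\mid d$, and let $0<q<2^s$ satisfy $q(2^{s+1}-1)<2^k$. Then $F$ vanishes on $H^q(N)$. Equivalently, $w_{d-q}(E)=0$.
\end{proposition}

\begin{proof}
Let $z\in H^q(N)$, let $Y$ be a $2^s$-th power, and let $t\in\{s,s+1\}$. Modulo $\eps^{q+1}$ we have $(1+\eps)^d=1$, $\Theta_t=1$ and $\theta_t(Y)=Y$. So Lemma \ref{wu} gives $F(zY)=F(\theta_t(z)Y)$ modulo $\eps^{q+1}$. Both sides are polynomials of degree at most $q$, hence they are equal. Setting $\eps=1$,
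\[F(zY)=F(z^{2^s}Y)=F(z^{2^{s+1}}Y).\]
Put $Z=z^{2^s}$ and let $Y$ run through the powers of $Z$. We get $F(z)=F(Z)=F(Z^2)=F(Z^3)=\cdots$, and $Z$ is nilpotent.
\end{proof}

\subsection{Connective covers}

\begin{theorem}\label{conn}
A twisted $(BO)_{>b}$-manifold of dimension $d$ has even Euler characteristic in each of the following cases:
\begin{enumerate}
\item $b\ge20$ and $\nu(d)=\phi(b)+1$;
\item $8\le b\le11$ or $16\le b\le19$, and $d=2^{\phi(b)+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q$, $n$ and $\iota$ be as in Section 2.1. Call a homogeneous class $z$ \emph{null} if $F(z)=F(az)=0$.

We first show that $\iota$ is null. In case (i) we have $q\ge24$. Choose $s$ minimal with $q+1<2^s$. Then $(q+1)(2^{s+1}-1)<n$. For $q=24$ this reads $25\cdot63<2^{11}$, and for larger $q$ it follows from $4(q+1)^2<2^{\phi(q-1)}$. So Proposition \ref{massey} applies in degrees $q$ and $q+1$. In case (ii) we have $q\in\{9,10,12,17,18,20\}$. Neither $q$ nor $q+1$ is a power of two, so $w_{2n-q}(E)=w_{2n-q-1}(E)=0$ by Corollary \ref{stong}.

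Next, if $z$ is null, then so is $\Sq^iz$ for $i<n$. Indeed, modulo $\eps^n$ the case $t=1$ of Lemma \ref{wu} reads $F(z)=F(\theta_1(z)(1+ua))$. Applied to $az$, it gives $F(a\,\theta_1(z))=0$. Applied to $z$, it then gives $F(\theta_1(z))=0$. Since $P_1^i=\Sq^i$, the claim follows by induction on $i$. By Corollary \ref{stong}, $w_i(E)$ is therefore null for $n\le i<2n$.

Finally, $\Theta_1=\sum w_i(E)\eps^i\big/\sum w_i(E)u^i$, and $\eps^{i+1}$ divides $\eps^i+u^i$. Hence
\[\Theta_1=1+\sum_{n\le i<2n}w_i(E)(\eps^i+u^i)\pmod{\eps^{2n+1}} .\]
As $\nu(d)=\nu(2n)$, Lemma \ref{wu} with $z=1$ becomes
\[(1+\eps^{2n})F(1)=F(1)+uF(a)\pmod{\eps^{2n+1}} .\]
The coefficient of $\eps$ gives $F(a)=0$, and then the coefficient of $\eps^{2n}$ gives $F(1)=0$.
\end{proof}

Together with Hoekzema's theorem, this proves parts (i) and (ii) of Theorem \ref{B}.

\subsection{$\Pin^+$-manifolds}

\begin{proposition}\label{pin}
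A twisted $\Pin^+$-manifold of dimension $d\equiv2\pmod8$ has even Euler characteristic.
\end{proposition}

\begin{proof}
Write $E=\det E\oplus E_0$ stably, and let $x=w_1(E)$. Since $w_2(E)=0$, the bundle $E_0$ is spin, so $w_i(E_0)=0$ for $i=1,2,3,5$. It follows that the class $\Theta_1$ of $E_0$ equals $1$ modulo $\eps^8$.

Put $G(z)=\langle w(E_0)z,[N]\rangle$, $g_j=G(x^j)$ and $h_j=G(ax^j)$. Apply Wu's relation to $w(E_0)ax^j$ and $w(E_0)x^j$, and use $1+\eps=(1+u)^{-1}$. Modulo $u^8$ this gives
\begin{align*}
(1+u)^{j-1}h_j&=G\big(ax^j(1+ux)^{j-1}\big),\\
(1+u)^{j-2}g_j&=G\big(x^j(1+ux)^{j-1}(1+ua)\big).
\end{align*}
The first identity gives $h_j=h_{j+1}=\dots=h_{j+7}$ when $8\mid j$, and $h_j=h_{j+4}$ when $j\equiv6\pmod8$. So all $h_j$ are equal, and hence zero.

The second identity now gives $g_{j+1}=0$ and $g_j=g_{j+2}=g_{j+6}$ when $8\mid j$, and $g_j=g_{j+4}$ when $j\equiv6\pmod8$. So $g_1=0$ and $g_0=g_8=g_{16}=\dots=0$. Therefore $\chi(N)\equiv g_0+g_1+h_0+h_1=0$.
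\end{proof}

\section{SKK groups in odd dimensions}

Let $d$ be even. We recall two facts from \cite[Section 3]{HSV25}. Every element of $\SKK^\xi_{d-1}$ is represented by a manifold, because reversing the structure gives inverses. And $[\partial W]=\chi(W)[S_b^{d-1}]$ for every compact $d$-dimensional $\xi$-manifold $W$.

\begin{lemma}\label{split}
If all twisted $\xi$-manifolds of dimension $d$ have even Euler characteristic, then \eqref{skk} has kernel $\Z/2$ and splits.
\end{lemma}

\begin{proof}
The untwisted case shows that the kernel is $\Z/2$. It is a direct summand as soon as the sphere is nonzero in the vector space $\SKK^\xi_{d-1}\otimes\Z/2$.

Suppose instead that $[S_b^{d-1}]=2[M]$. Then $M\sqcup M=\partial W$ for a $\xi$-manifold $W$, and $\chi(W)$ is odd. Identify the two boundary copies to get a closed manifold $N$ with $\chi(N)=\chi(W)-\chi(M)=\chi(W)$.

Gluing $TW$ so that outward normal matches outward normal gives a bundle $E$ on $N$ with a $\xi$-structure. The bundle $TN$ is glued with the opposite sign on the normal line. Hence $TN\oplus\R\cong E\oplus\lambda$, where $\lambda$ is pulled back from the M\"obius bundle over a circle. So $N$ is a twisted $\xi$-manifold of odd Euler characteristic, a contradiction.
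\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The isomorphisms come from the manifolds of Section 3. For $B\mathrm{Or}_k$ we use the powers of $X_{k-1}$. The kernel for $\Div_k$ is given by Theorem \ref{A}(i). The split cases follow from Lemma \ref{split}, Theorem \ref{conn} and Proposition \ref{pin}.
\end{proof}

\subsection{Invertible TQFTs}
Invertible TQFTs with values in super vector spaces correspond to characters of $\SKK^\xi$. This is due to Kreck, Stolz and Teichner; see \cite[Section 6]{HSV25}. Each splitting in Table \ref{tab} therefore gives a non-unitary theory of order two, with partition function $-1$ on the bounding sphere. For $\Pin^+$, which describes class DIII of the tenfold way, the dimensions $1$ modulo $8$ were the only undecided ones \cite{HSV26}. So the non-unitary part of the classification splits off in every odd dimension, as predicted in \cite{HSV25}.

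\end{document}
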